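\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[Berman-Gibbs stability implies K-stability]
{A short proof that Berman-Gibbs stability implies K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\yI}{\mathscr{I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
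\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kento Fujita proved that a Berman-Gibbs stable (resp.\ semistable)
$\Q$-Fano variety is K-stable (resp.\ K-semistable).
We derive this theorem from one multiplicity estimate on a self-product
of the test configuration. No multiplier ideals, valuative criterion,
Ding stability or minimal model program are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro_section}

Let $X$ be a $\Q$-Fano variety, that is, a log-terminal projective variety
whose anticanonical divisor is $\Q$-Cartier and ample. K-stability of
$(X,-K_X)$ is a condition on all test configurations of $X$. A stability
condition of another kind, due to Berman \cite{B}, involves only one sequence
of determinantal divisors. The aim of this paper is to give a short proof of
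Fujita's theorem that the second condition implies the first.
We begin with the definition.

\begin{definition}[{\cite[\S 7]{B}, \cite[\S 1]{F}}]\label{B_dfn}
Let $k$ be a positive integer such that $-kK_X$ is Cartier and globally
generated, and let $\sigma_1,\dots,\sigma_N$ be a basis of $H^0(X,-kK_X)$,
where $N=N_k$. The equation
\[
\det\bigl(\sigma_j(x_i)\bigr)_{1\leq i,j\leq N}=0
\]
defines an effective Cartier divisor $D_k$ on $X^N$, which is the same for
every basis. Write $\Delta_X:=\{(x,\dots,x)\}\subset X^N$ and
\[
\gamma(X):=\liminf_{k\to\infty}\,\lct_{\Delta_X}\Bigl(X^N,\frac1kD_k\Bigr).
\]
Here $\lct_{\Delta_X}$ is the supremum of those $c\in\Q_{>0}$ for which
$(X^N,(c/k)D_k)$ is log-canonical on a neighborhood of $\Delta_X$.
The variety $X$ is \emph{Berman-Gibbs stable} if $\gamma(X)>1$, and
\emph{Berman-Gibbs semistable} if $\gamma(X)\geq1$.
\end{definition}

\begin{thm}[{Main Theorem, \cite[Theorem 1.4]{F}}]\label{mainthm}
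For a $\Q$-Fano variety $X$, the pair $(X,-K_X)$ is K-stable if
$\gamma(X)>1$, and K-semistable if $\gamma(X)\geq1$.
\end{thm}

The proof in \cite{F} carries log-canonicity from $X^N$ to $X$, and then to
$X\times\A^1$, by means of multiplier ideals and the summation formula of
Musta\c{t}\u{a} and Takagi. Fujita and Odaka \cite{FO} found a simpler proof,
which also gives uniform K-stability. They show that $\gamma(X)$ is at most
their invariant $\delta(X)$, and then apply the valuative criterion of
\cite{Fval,Li}. That criterion was first obtained from the minimal model
program. Later proofs of the required implication use non-Archimedean energy
functionals and Ding stability instead; see \cite[\S 7]{BBJ} and
\cite[Theorem 3.16]{BJ}. For complex Fano manifolds, Berman \cite{Bq} showed
analytically that uniform Gibbs stability yields a K\"ahler-Einstein metric.

Our proof needs no intermediate stability notion. The Donaldson-Futaki
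invariant of a test configuration $\sB$ is the degree of an explicit divisor
supported on the central fiber. For each component $F$ of that fiber, we
apply to $F^N\subset\sB^N$ the fact that the multiplicity of a log-canonical
pair along a subvariety is at most its codimension. If $\gamma(X)\geq1$, this
shows that the divisor is effective. If $\gamma(X)>1$, all its coefficients
turn out to be positive.

The ingredients have the following sources. Blowing up $F^N$, for a divisor
$F$ over $X$, is the idea of \cite[Theorem 2.5]{FO}, which is the closest
earlier argument. Expanding the determinant in a basis adapted to the test
configuration comes from \cite[Lemma 4.1]{F}, and the inequality we reach is
essentially \cite[Claim 5.1]{F}. Effective vertical divisors were used to
bound Donaldson-Futaki invariants in \cite{OS,Berman}. The point of this paper
is to perform the blowing up on $\sB^N$. The total weight of the test
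configuration then appears directly in the multiplicity, so that both the
multiplier ideals of \cite{F} and the valuative criterion in \cite{FO} can be
dropped. We use only the basic theory of discrepancies and intersection
numbers, and the asymptotic Riemann-Roch theorem.

Section \ref{prelim_section} contains the definitions and, with proofs, the
standard facts that we need. Section \ref{P1_section} is an example and is not
used later. The argument proper consists of the multiplicity estimate in
Section \ref{key_section} and the deduction of Theorem \ref{mainthm} in
Section \ref{proof_section}.

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and
varieties are integral. We follow \cite{KoMo} for singularities of pairs; the
divisor of a pair may have negative coefficients. The projection from a
product to its $i$-th factor is denoted by $p_i$.

\section{Preliminaries}\label{prelim_section}

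From now on, $X$ is a $\Q$-Fano variety of dimension $n\geq 1$,
$V:=((-K_X)^{\cdot n})$, and $k$ is a sufficiently large and divisible integer.

\subsection{K-stability}\label{K_section}

We use the same definition as \cite{F}.

\begin{definition}[{see \cite{tian,don,odk}}]\label{K_dfn}
\begin{enumerate}
\item
Let $s\in\Q_{>0}$, and let
\[
\yI=I_M+I_{M-1}t+\cdots+I_1t^{M-1}+(t^M)\subset\sO_{X\times\A^1_t}
\]
be a \emph{flag ideal}, where $I_M\subset\cdots\subset I_1$ are coherent ideal
sheaves on $X$. Let $\Pi\colon\sB\to X\times\A^1$ be its blowing up, and put
\[
\sO_{\sB}(-E):=\yI\sO_{\sB},\quad H:=\Pi^*p_1^*(-K_X),\quad \sL:=H-sE.
\]
We call $(\sB,\sL)$ a \emph{normal $\Q$-semi test configuration} if $\sB$ is
normal, $\Pi$ is not an isomorphism, and $\sL$ is semiample over $\A^1$.
\item
Let $w(k)$ be the total $\G_m$-weight of $H^0(\sB,k\sL)/tH^0(\sB,k\sL)$, where
$t$ has weight $-1$ and sections coming from $X$ have weight $0$.
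The \emph{Donaldson-Futaki invariant} $\DF(\sB,\sL)$ is the coefficient of
$k^{n+1}{k'}^n$ in the polynomial $w(k)k'N_{k'}-w(k')kN_k$.
\item
The pair $(X,-K_X)$ is \emph{K-stable} (resp.\ \emph{K-semistable}) if every
normal $\Q$-semi test configuration has $\DF(\sB,\sL)>0$ (resp.\ $\geq0$).
\end{enumerate}
\end{definition}

Fix such a pair $(\sB,\sL)$. If $I_M=0$, dividing $\yI$ by $t$ preserves $\sB$
and adds $ksN_k$ to $w(k)$, so it preserves $\DF(\sB,\sL)$. We may therefore
assume that $I_M\neq0$. Then the central fiber $\sB_0:=(t=0)\subset\sB$
consists of the strict transform $\hat X_0$ of $X\times\{0\}$, with
multiplicity one, and of $\Pi$-exceptional divisors. Both $E$ and
\[
K_\Pi:=K_{\sB}-\Pi^*K_{X\times\A^1}
\]
are supported on these exceptional divisors. Also $E\neq0$, because $\Pi$ is
not an isomorphism.

Intersection numbers are computed on the blowing up $\bar\sB$ of
$X\times\pr^1$ along $\yI$, on which $H$ and $\sL$ are defined by the same
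formulas. Note that $(\sL^{\cdot n}\cdot\sB_0)=V$. We put
\[
e:=\frac{(\sL^{\cdot n+1})}{(n+1)V},\qquad R:=sE+e\sB_0.
\]

The space $H^0(\sB,k\sL)$ is a graded $\Bbbk[t]$-submodule of
$H^0(\sB,kH)=H^0(X,-kK_X)[t]$ of full rank. Hence it equals
$\bigoplus_{m\geq 0}t^mW_m$ for an increasing exhaustive filtration
$W_\bullet$ of $H^0(X,-kK_X)$. A basis $\sigma_1,\dots,\sigma_N$ adapted to
this filtration gives integers $m_j\geq0$ with
\begin{equation}\label{basis_eq}
H^0(\sB,k\sL)=\bigoplus_{j=1}^N\Bbbk[t]\,t^{m_j}\sigma_j,
\qquad w(k)=-\sum_{j=1}^Nm_j.
\end{equation}

The next statement is the usual intersection formula. We recall its proof in
order to fix the signs and constants.

\begin{thm}[{\cite{wang,odk}}]\label{odk_thm}
We have $\lim_{k\to\infty}w(k)/(kN_k)=e$ and
\[
\DF_0:=\frac{2(n!)^2}{V}\DF(\sB,\sL)=\bigl(\sL^{\cdot n}\cdot(K_\Pi-R)\bigr).
\]
\end{thm}

\begin{proof}
For a Cartier divisor $A$ on a normal projective variety $Y$ of dimension $d$,
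the asymptotic Riemann-Roch theorem \cite[Appendix A]{BHJ} states that
\[
\chi(Y,kA)=\frac{(A^{\cdot d})}{d!}k^d
-\frac{(A^{\cdot d-1}\cdot K_Y)}{2(d-1)!}k^{d-1}+O(k^{d-2}).
\]
By semiampleness, $\sL$ is the pullback of a relatively ample $\Q$-divisor
$\sA$ under a birational morphism $\bar\sB\to\sX$ over $\pr^1$, with $\sX$
normal. By \eqref{basis_eq}, the direct image of $\sO_{\sX}(k\sA)$ on $\pr^1$
is $\bigoplus_j\sO_{\pr^1}(-m_j)$. Serre vanishing thus gives
$\chi(\sX,k\sA)=w(k)+N_k$. Apply Riemann-Roch on $X$ and on $\sX$. By the
projection formula and $K_{\bar\sB}\equiv K_\Pi-H-2\sB_0$, we get
\begin{align*}
n!\,N_k&=Vk^n+\tfrac12nVk^{n-1}+O(k^{n-2}),\\
n!\,w(k)&=eVk^{n+1}-\tfrac12\bigl(\sL^{\cdot n}\cdot(K_\Pi-H)\bigr)k^n
+O(k^{n-1}).
\end{align*}
This gives the limit, and $\DF_0=neV+(\sL^{\cdot n}\cdot(K_\Pi-H))$.
It remains to substitute $H=\sL+sE$.
\end{proof}

\subsection{Log-canonical pairs}\label{lc_section}

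\begin{lemma}\label{lc_lem}
Let $(Y,D)$ be a log-canonical pair.
\begin{enumerate}
\item\label{lc_lem1}
The pair $(Y\times\A^r,\,D\times\A^r+(t_1\cdots t_r=0))$ is log-canonical.
If $Y$ is log-terminal, then $(Y\times\A^1,Y\times\{0\})$ is
purely-log-terminal.
\item\label{lc_lem2}
If $Y$ is smooth at the generic point of a subvariety $Z\subsetneq Y$, then
$\mult_ZD\leq\codim_YZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lc_lem1} Take the product of a log resolution with the affine space.
The crepant pullback of the boundary has simple normal crossing support and
coefficients at most one. In the second case, only the fiber over $0$ has
coefficient one. Now apply \cite[Corollary 2.31]{KoMo}.

\eqref{lc_lem2} Blowing up $Z$ near its generic point gives a divisor with
discrepancy $\codim_YZ-1-\mult_ZD$, and this number is at least $-1$.
\end{proof}

\section{The projective line case}\label{P1_section}

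To illustrate the notation, let $X=\pr^1$, let $\Pi$ be the blowing up of a
point of $X\times\{0\}$, and let $s=2$. Then $K_\Pi=E$, $\sB_0=E+\hat X_0$ and
$e=-1$, so $R=E-\hat X_0$. The divisor $K_\Pi-R=\hat X_0$ is effective, but it
misses the component $E$, and $\DF_0=(\sL\cdot\hat X_0)=0$. For $c>0$, we have
$K_\Pi\geq cR$ exactly when $c\leq1$. Since $\gamma(\pr^1)=1$ by
\cite[\S 3]{F}, the bound $\gamma(X)$ in the next proposition is sharp.

\section{Key proposition}\label{key_section}

\begin{proposition}\label{key_prop}
For every rational number $c$ with $0<c<\gamma(X)$, we have $K_\Pi\geq cR$.
\end{proposition}

\begin{proof}
Let $F$ be an irreducible component of $\sB_0$, and let $a$, $b$, $q$ be its
coefficients in $K_\Pi$, $\sB_0$, $E$, respectively. We must show that
$c(sq+eb)\leq a$.

Put $\rho:=p_1\circ\Pi\colon\sB\to X$. Take the basis in \eqref{basis_eq}, and
let $v_j:=\ord_F(\rho^*\sigma_j)$. As a section of $kH$, the element
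$t^{m_j}\sigma_j$ vanishes along $ksE$. Thus $v_j+m_jb\geq ksq$, and summing
over $j$ gives
\begin{equation}\label{order_eq}
\sum_{j=1}^Nv_j\geq Nksq+w(k)b.
\end{equation}

Since $k$ is large, $(X^N,(c/k)D_k)$ is log-canonical on an open set
$U\supset\Delta_X$. Consider the birational morphism
$\Pi^N\colon\sB^N\to X^N\times\A^N$ of normal varieties, the products being
taken over $\Bbbk$. The crepant pullback of
$(c/k)D_k\times\A^N+(t_1\cdots t_N=0)$ is
\[
\Theta:=\frac ck(\rho^N)^*D_k+\sum_{i=1}^Np_i^*(\sB_0-K_\Pi).
\]
By Lemma \ref{lc_lem} \eqref{lc_lem1}, the pair $(\sB^N,\Theta)$ is
log-canonical over $U$. The subvariety $F^N\subset\sB^N$ is irreducible of
codimension $N$, and its image $\rho(F)^N$ meets $\Delta_X$. Hence its generic
point $\eta$ lies over $U$.

Being normal, $\sB$ is smooth at the generic point of $F$. Let $z$ be a local
equation of $F$ there. Then $\sB^N$ is smooth at $\eta$, with regular
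parameters $z_i:=p_i^*z$. In the pullback of $\det(\sigma_j(x_i))$, the term
indexed by a permutation $\tau$ is divisible by $\prod_iz_i^{v_{\tau(i)}}$.
All these monomials have degree $\sum_jv_j$. Therefore
Lemma \ref{lc_lem} \eqref{lc_lem2} and \eqref{order_eq} give
\[
N\geq\mult_{F^N}\Theta\geq\frac ck\bigl(Nksq+w(k)b\bigr)+N(b-a).
\]
Dividing by $N$ and using $b\geq1$, we obtain
\[
c\Bigl(sq+\frac{w(k)}{kN}\,b\Bigr)\leq a+1-b\leq a.
\]
Now let $k\to\infty$ and use Theorem \ref{odk_thm}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

Recall that $\DF_0=(\sL^{\cdot n}\cdot(K_\Pi-R))$, that $K_\Pi-R$ is supported
on $\sB_0$, and that $\sL$ and $H$ are nef on $\sB_0$.

Suppose that $\gamma(X)\geq1$. Letting $c\to1$ in Proposition \ref{key_prop},
we see that $K_\Pi-R$ is effective. Hence $\DF_0\geq0$.

Suppose that $\gamma(X)>1$. It is enough to show that every component of
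$\sB_0$ has positive coefficient in $K_\Pi-R$. Indeed, we then have
$K_\Pi-R\geq\varepsilon\sB_0$ for some $\varepsilon>0$, so that
$\DF_0\geq\varepsilon V>0$.

Choose a rational number $c$ with $1<c<\gamma(X)$. Proposition \ref{key_prop}
gives $K_\Pi-R\geq(1-1/c)K_\Pi$. For an exceptional component, with
coefficients $a$ in $K_\Pi$ and $b$ in $\sB_0$, we have $a>b-1\geq0$, because
$(X\times\A^1,X\times\{0\})$ is purely-log-terminal. This settles the
exceptional components.

The coefficient of the remaining component $\hat X_0$ is $-e$. Since
$(H^{\cdot n+1})=0$ and $H-\sL=sE$, we have
\[
-(n+1)Ve=(H^{\cdot n+1})-(\sL^{\cdot n+1})
=s\sum_{i=0}^n(\sL^{\cdot i}\cdot H^{\cdot n-i}\cdot E).
\]
The summands are nonnegative by nefness. As $-E$ is $\Pi$-ample, the divisor
$(1-\theta)H+\theta\sL=H-\theta sE$ is ample on $\sB_0$ for small
$\theta\in\Q_{>0}$. Its $n$-th power has positive degree on $E\neq0$, so some
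summand is positive. Thus $-e>0$, and Theorem \ref{mainthm} is proved. \qed

\begin{remark}\label{uniform_rmk}
The uniform statement of \cite{FO} is also contained in
Proposition \ref{key_prop}. In the notation of \cite[\S 7]{BHJ}, we have
$J^{\mathrm{NA}}=-e$ and $I^{\mathrm{NA}}=s(\sL^{\cdot n}\cdot E)/V$, and it is
shown there that $I^{\mathrm{NA}}-J^{\mathrm{NA}}\geq J^{\mathrm{NA}}/n$. For
rational $c$ with $1<c<\gamma(X)$, intersecting $K_\Pi-R\geq(c-1)R$ with
$\sL^{\cdot n}$ gives
\[
\frac{\DF_0}{V}\geq(c-1)\bigl(I^{\mathrm{NA}}-J^{\mathrm{NA}}\bigr)
\geq\frac{c-1}{n}J^{\mathrm{NA}},
\]
with a constant that does not depend on $(\sB,\sL)$.
\end{remark}

\end{document}
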